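\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\e}{\varepsilon}
\newcommand{\q}{\mathbf q}
\newcommand{\III}{\mathrm{III}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title[On the type of the time-band algebras]{On the type of the time-band algebras of generalized free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized free fields, von Neumann algebras of type III, de Branges spaces, exponential type.}
\subjclass[2020]{Primary: 46L60, Secondary: 46L36, 46E22, 81T05}

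\begin{abstract}
We relate the type of the von Neumann algebra generated by a generalized free field on a bounded time interval to the spectral function of the field. If the spectral function lies between a power weight and $\log^p$ times this weight, with $p<1$, then the algebra is of type $\III_1$ for every interval and at every temperature. The exponent $1$ is critical: type I occurs for every $p>1$. For spectral functions supported on $\Z$, the algebras can be of type I for a dense set of lengths below the causal depth, and every type $\III_\lambda$ occurs.
\end{abstract}

\maketitle

\section{Introduction and main results}

A generalized free field obeys no equation of motion, and so its observables in a bounded time interval may generate a proper subalgebra of the algebra of all observables. These time-band algebras are central to the algebraic approach to holography. Leutheusser and Liu \cite{LL1,LL2} proposed that regions of the emergent spacetime correspond to boundary subalgebras of type $\III_1$, with time bands as a basic example. Gesteau and Liu \cite{GL} use the time-band algebras to define such regions when no geometry is given in advance. This raises the following problem. Is a proper time-band algebra always of type $\III_1$, and if not, which conditions on the spectral function guarantee it?

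Let us give the definitions. The spectral function is an odd measure $\rho$ on $\R$ which is positive on $(0,\infty)$. We fix an inverse temperature $\beta\in(0,\infty]$ and set
$$
d\mu(x)=\coth(\beta x/2)\,d\rho(x),\qquad \theta(x)=\frac1{1+e^{-\beta x}}.
$$
For the ground state, $\beta=\infty$, this means that $\mu=|\rho|$ and $\theta=\mathbf 1_{(0,\infty)}$. The measure $\mu$ is even and positive, and has no mass at $0$. We assume that it is tempered. Let $\hat f(x)=\int f(t)e^{itx}\,dt$. The \emph{time-band algebra} $\cM_T$, $0<T\le\infty$, is the von Neumann algebra generated, on the symmetric Fock space over $L^2(\theta\mu)$, by the Weyl operators $W(\hat f)$ with real $f\in C_c^\infty(-T,T)$. Set
$$
\cE_T=\{\hat f: f\in C^\infty_c((-T,T);\mathbb C)\},
$$
and let $\cH_T$ be the closure of $\cE_T$ in $L^2(\mu)$. Then $\cM_T\ne\cM_\infty$ exactly when $\cH_T\ne L^2(\mu)$. The supremum of the corresponding lengths $2T$ is called the causal depth; to compute it is the classical exponential type problem for $\mu$, see \cite{GL}.

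The type of $\cM_\infty$ is well understood \cite{AW,De,FLMO,GS}. In particular, for $\beta<\infty$ it is $\III_1$ as soon as $\rho$ has a continuous part. For finite $T$, the results known to us rely on additional structure. For the conformal fields, where $\rho$ is a pure power and $\beta=\infty$, the modular group was computed by Lashkari, Leung, Moosa and Ouseph \cite{LLMO}. For a field with a smooth bulk dual, one identifies $\cM_T$ with a local algebra of the bulk field \cite{LL2}, and the type of such algebras is obtained from dilation invariance or from a scaling limit \cite{Ar2,Fr}. We use neither a symmetry nor a scaling limit.

\subsection{Type $\III_1$ for every time band}

We call an even positive Borel function $w$ on $\R$ a \emph{regular weight} if for some $C$ and $N$,
\begin{equation}
w(x)\le C\Bigl(\frac{1+|x|}{1+|y|}+\frac{1+|y|}{1+|x|}\Bigr)^Nw(y),\qquad x,y\in\R.
\label{reg}
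\end{equation}
Given regular weights $w$ and $\kappa\ge1$, consider the conditions
\begin{gather}
\int_\R|F|^2\,dx\lesssim\int_\R|F|^2\,\frac{d\mu}{w},\qquad F\in\PW_{T'},\label{low}\\
\mu([r,2r])\lesssim r\,w(r)\kappa(r),\qquad r\ge1,\label{up}
\end{gather}
where $\PW_{T'}$ is the Paley--Wiener space, the Fourier image of $L^2(-T',T')$. They say that, in an averaged sense, $\mu$ lies between $w\,dx$ and $\kappa w\,dx$. Condition \eqref{low} implies that $\cM_T\neq\cM_\infty$ for $T<T'$, see \eqref{samp} below. Denote by $\cR_\infty$ the hyperfinite factor of type $\III_1$.

\begin{theorem}\label{main}
Suppose that \eqref{low} and \eqref{up} hold, and let $0<T<T'$.
\begin{enumerate}
\item[(a)] If $\kappa(x)=\log^p(e+|x|)$ with $0\le p<1$, then $\cM_T$ is of type $\III_1$. More precisely, it is isomorphic to $\cR_\infty$ or to $L^\infty(\R)\otimes\cR_\infty$.
\item[(b)] If
\begin{equation}
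\int_1^\infty\frac{dr}{r\kappa(r)}=\infty,
\label{dini}
\end{equation}
then $\cM_T$ is of type $\III$.
\end{enumerate}
\end{theorem}

Here are two special cases, with $\alpha\in\R$ and $0\le p<1$. If $d\rho=\varrho\,dx$ and
$$
x^\alpha\lesssim\varrho(x)\lesssim x^\alpha\log^px
$$
for large $x$, then \eqref{low} holds for all $T'$ by the Logvinenko--Sereda theorem. Thus every $\cM_T$, $T<\infty$, is of type $\III_1$. Next, suppose that $\rho$ has masses $\pm\rho_n$ at the normal frequencies $\pm(\Delta+2n)$, $n\ge0$, of anti-de Sitter space, and that $n^\alpha\lesssim\rho_n\lesssim n^\alpha\log^pn$ for large $n$. By Beurling's sampling theorem, \eqref{low} holds for all $T'<\pi/2$. Thus $\cM_T$ is of type $\III_1$ for every $T<\pi/2$, that is, up to the causal depth.

\subsection{Exceptional time bands}

Neither the exponent $1$ nor condition \eqref{dini} can be improved.

\begin{theorem}\label{sharp}
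Let $\kappa$ be a regular weight, $1\le\kappa(x)\lesssim(1+|x|)^{1/2}$, and let
$$
d\rho(x)=\frac{\tanh x}{\cos^2x+\kappa(x)^{-2}}\,dx.
$$
Then \eqref{low} and \eqref{up} hold with $w=1$ and every $T'$. The algebra $\cM_1$ is of type {\rm I} if and only if the integral in \eqref{dini} converges.
\end{theorem}

For instance, let $\kappa(x)=\log^p(e+x^2)$. The spectral density is then real analytic and positive on $(0,\infty)$, and the causal depth is infinite. All the algebras $\cM_T$, $T<\infty$, are of type $\III_1$ if $p<1$ and of type $\III$ if $p=1$, while $\cM_1$ is of type I if $p>1$. We do not determine the subtype for $p=1$.

For the anti-de Sitter frequencies, the exceptional lengths can be dense.

\begin{theorem}\label{dense}
For every $\eta\in(0,1)$ there is an even measure $\mu$ on the odd integers, with $1\le\mu(\{n\})\le|n|^\eta$, such that $\cM_{\pi s/2}$ is of type {\rm I} for every dyadic rational $s\in(0,1)$.
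\end{theorem}

The measure here comes from the construction with nested sets and power weights by which Belov and Borichev \cite[Theorem 2]{BB} place indivisible intervals at prescribed exponential types in a de Branges chain.

Type II never occurs for the algebras $\cM_T$, see Section~\ref{s2}. All the remaining types do.

\begin{theorem}\label{lam}
For every $\lambda\in[0,1)$ there is an even measure $\mu$ on $\Z\setminus\{0\}$, with $n^{-4}\le\mu(\{n\})\le n^4$, such that $\cM_{\pi/2}\ne\cM_\infty$ and $\cM_{\pi/2}$ is of type $\III_\lambda$.
\end{theorem}

All four theorems hold for every $\beta\in(0,\infty]$. An integral test separating types I and III appears, for a different family of quasi-free algebras, in the work of Izumi and Srinivasan \cite{IS}.

\subsection{Notation and organization of the paper}

We write $A\lesssim B$, or $B\gtrsim A$, if $A/B$ is bounded above, and $A\asymp B$ if it is also bounded away from zero. Norms and inner products without a subscript are those of $L^2(\mu)$.

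In Section~\ref{s2} we reduce the problem to a truncated Toeplitz operator on $\cH_T$ and show that its eigenvalues repel each other. Section~\ref{s3} contains the proof of Theorem~\ref{main}. If the type is not $\III_1$, the eigenvalues have to gather in tight clusters; the repulsion bounds the number of eigenfunctions that these clusters can hold in a given frequency range, and explicit test functions show that there are more. The examples are constructed in Section~\ref{s4}. The clustering is established in Section~\ref{s5}.

\section{The modular spectrum}\label{s2}

Fix $T<\infty$, write $\cH=\cH_T$, and let $P$ be the orthogonal projection of $L^2(\mu)$ onto $\cH$. Define two operators on $\cH$,
$$
SF=P(\theta F),\qquad Y=S(1-S).
$$
We have $0\le S\le1$. Since $\theta|F-U|^2+(1-\theta)|U|^2=|U-\theta F|^2+\theta(1-\theta)|F|^2$, we obtain the usual variational formula for a parallel sum:
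\begin{equation}
\langle YF,F\rangle=\min_{U\in\cH}\int\bigl(\theta|F-U|^2+(1-\theta)|U|^2\bigr)\,d\mu\ge\dist^2(\theta F,\cH).
\label{par}
\end{equation}

\subsection{Repulsion}

We need only one property of de Branges spaces \cite{dB}, the division property. If $F\in\cE_T$ and $F(z)=0$, then $F/(\cdot-z)\in\cE_T$. Hence, for $z\notin\R$, the bounded operator $F\mapsto(1-P)(F/(\cdot-z))$ has rank at most one on $\cE_T$, and so on $\cH$. Thus,
\begin{equation}
\{F\in\cH:F/(\cdot-z)\in\cH\}\quad\text{has codimension at most $1$ in $\cH$.}
\label{div}
\end{equation}

For $c\in\R$ and $0\le\delta\le1$, let $\cH(c,\delta)$ be the spectral subspace of $S$ corresponding to the set of $s\in(0,1)$ with $|\log\frac s{1-s}-c|\le\delta$. The first part of the next lemma uses a sign argument familiar for Toeplitz matrices \cite{Tr}. The second part makes it quantitative by means of rational functions with poles in geometric progression, as in \cite{Ne}.

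\begin{lemma}\label{rep}
{\rm(a)} $\dim\ker(S-\frac12)\le1$.

{\rm(b)} Let $c\in\R$, $0\le\delta\le1$, $D\ge2$, and let $J\ge1$ be an integer. There is a subspace $V_c\subset\cH$ of codimension at most $2J+2$ such that
$$
\int_{1\le|x-c/\beta|\le D^J}|F|^2\,d\mu\lesssim D\delta^2\|F\|^2,\qquad F\in V_c\cap\cH(c,\delta).
$$
The implied constant depends only on $\beta$.
\end{lemma}

\begin{proof}
(a) Otherwise, by \eqref{div}, the kernel contains $F\ne0$ with $F/(\cdot-i)\in\cH$. Then
$$
0=\Re\Bigl\langle(2\theta-1)F,\frac F{\cdot-i}\Bigr\rangle=\int\frac{(2\theta(x)-1)x}{x^2+1}|F(x)|^2\,d\mu(x)>0,
$$
which is impossible.

(b) Put $\xi=x-c/\beta$ and
$$
\tau(x)=\tanh\frac{\beta\xi}2,\qquad \psi(x)=\sum_{j=0}^J\frac{D^j\xi}{\xi^2+D^{2j}}.
$$
For $\beta=\infty$ we understand that $\xi=x$ and $\tau=\sgn$. The functions $\tau$ and $\psi$ have the same sign, and $|\psi|\le4\min(1,|\xi|)\lesssim|\tau|$. Moreover, $|\psi|\ge1/(2D)$ for $1\le|\xi|\le D^J$. Therefore,
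\begin{equation}
\psi^2\lesssim\tau\psi\quad\text{on }\R,\qquad\tau\psi\gtrsim1/D\quad\text{for }1\le|\xi|\le D^J.
\label{psi}
\end{equation}
Let $V_c=\{F\in\cH:\psi F\in\cH\}$. By \eqref{div}, its codimension is at most $2J+2$.

Set $d\mu_c=(\theta+e^c(1-\theta))\,d\mu$ and $S_\pm=S\pm e^c(1-S)$. For $F,U\in\cH$ we have
$$
\langle S_+F,U\rangle=\int F\overline U\,d\mu_c,\qquad\langle S_-F,U\rangle=\int\tau F\overline U\,d\mu_c.
$$
The operators $S_\pm$ commute, and on $\cH(c,\delta)$ they satisfy $|S_-|\le\delta S_+$ and $S_+\le4\min(1,e^c)$. Let $F\in V_c\cap\cH(c,\delta)$. Taking $U=\psi F$ and using \eqref{psi}, we get
$$
I:=\int\tau\psi|F|^2\,d\mu_c\le\delta\|F\|_{L^2(\mu_c)}\|\psi F\|_{L^2(\mu_c)}\lesssim\delta\|F\|_{L^2(\mu_c)}I^{1/2}.
$$
Hence $I\lesssim\delta^2\min(1,e^c)\|F\|^2$. Since $\mu_c\ge\min(1,e^c)\mu$, the second estimate in \eqref{psi} gives the result.
\end{proof}

\subsection{Reduction to infinite tensor products}

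The following description of a quasi-free algebra is standard, see \cite{Ar1,AW,De,FG}. The conjugation $\Gamma F(x)=\overline{F(-x)}$ preserves $\cH$, and $\Gamma S\Gamma=1-S$. The algebra $\cM_T$ is generated by the operators $W(F)$ with $F=\Gamma F\in\cH$. Choose an orthonormal basis $(F_j)$ of eigenvectors in the closed span of the eigenspaces of $S$ with eigenvalues in $(\frac12,1)$, and write these eigenvalues as $(1+e^{-\e_j})^{-1}$, $\e_j>0$. We say that $F_j$ has \emph{level} $\e_j$ and that $\Gamma F_j$ has level $-\e_j$. On an eigenvector of level $\e$, the operator $Y$ has the eigenvalue
$$
y(\e)=(2+2\cosh\e)^{-1},\qquad \tfrac14e^{-|\e|}\le y(\e)\le e^{-|\e|}.
$$

The space $\cH$ is the orthogonal sum of $\ker(S-\frac12)$, $\ker Y$, the continuous subspace of $S$, and the planes spanned by $F_j$ and $\Gamma F_j$. These subspaces are invariant under $S$ and $\Gamma$. They are also orthogonal in $L^2(\theta\mu)$, where the inner product is $\langle SF,U\rangle$. Accordingly,
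\begin{equation}
\cM_T\cong\mathcal Z\otimes\mathcal B\otimes\mathcal C\otimes\cA(\e).
\label{dec}
\end{equation}
Here $\mathcal Z$ is abelian, and by Lemma~\ref{rep}(a) it is $\mathbb C$ or $L^\infty(\R)$. The algebra $\mathcal B$ is a factor of type I. We have $\mathcal C=\mathbb C$ if $S$ has pure point spectrum, and $\mathcal C\cong\cR_\infty$ otherwise (\cite[Section 12]{AW}, \cite{De}). Finally, $\cA(\e)$ is the tensor product of copies of $B(\ell^2)$, one for each $j$, with respect to the states with eigenvalues
\begin{equation}
(1-e^{-\e_j})e^{-n\e_j},\qquad n\in\Z_+.
\label{geo}
\end{equation}

We use the following facts from \cite{AW,Co}. For a finite set $I$ of indices, $\mathbb P$ denotes the product of the distributions \eqref{geo} on $\Z_+^I$.

\begin{enumerate}
\item[(A)] The factor $\cA(\e)$ is of type I if $\sum_je^{-\e_j}<\infty$, and of type III otherwise. The tensor product of $\cR_\infty$ with $\cA(\e)$, or with $\mathcal B$, is isomorphic to $\cR_\infty$.
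\item[(B)] Suppose that for every $t>0$ there is $c(t)>0$ with the following property. For every $\delta>0$ and every $j_0$ there are a finite set $I$ of indices larger than $j_0$, disjoint sets $K,K'\subset\Z_+^I$ with $\mathbb P(K)\ge c(t)$, and a bijection $K\to K'$ which multiplies the probability of each point by a number in $[e^{-t-\delta},e^{-t}]$. Then the asymptotic ratio set is $[0,\infty)$, and $\cA(\e)\cong\cR_\infty$.
\item[(C)] If $\inf_j\e_j>0$ and $\sum_j|e^{-\e_j}-e^{-\e'_j}|<\infty$, then $\cA(\e)\cong\cA(\e')$.
\item[(D)] An infinite constant sequence $\e_j=\log(1/\lambda)$ gives a factor of type $\III_\lambda$. If $\inf_j\e_j>0$, then Connes' invariant $\mathrm T(\cA(\e))$ consists of those $t\in\R$ for which $\sum_je^{-\e_j}\sin^2(t\e_j/2)<\infty$.
\end{enumerate}

By \eqref{dec} and (A) we have the classical alternative:
\begin{equation}
\text{$\cM_T$ is of type I if $\operatorname{tr}Y<\infty$, and of type III otherwise.}
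\label{alt}
\end{equation}

\section{Spectral functions close to a regular weight}\label{s3}

In this section we assume \eqref{low} and \eqref{up}, and fix $T<T'$. Let $N\ge1$ be an integer such that \eqref{reg} holds for $w$, $\kappa$ and $w\kappa$.

Set $\sigma=(T'-T)/2$ and choose $h\in\cE_\sigma$ with $\int h\,dx=1$. By \eqref{reg}, we have $\int|h(x-s)|^2w(s)\,ds\asymp w(x)$. Given $\Phi\in\PW_{T+\sigma}$, we apply \eqref{low} to $\Phi(x)h(x-s)$ and integrate against $w(s)\,ds$. This gives
\begin{equation}
\int|\Phi|^2w\,dx\lesssim\int|\Phi|^2\,d\mu,\qquad\Phi\in\PW_{T+\sigma}.
\label{samp}
\end{equation}

\subsection{Test functions}

Let
$$
u(z)=\int_0^1e^{itz}\,dt,\qquad\gamma(z)=\min(|z|,1/|z|).
$$
Given a polynomial $q$ of degree less than $m$, we denote by $|q|$ the Euclidean norm of its coefficients and set
$$
\varphi_q(z)=z^mq(z)u(z)^{3m}.
$$
This is the Fourier transform of a function in $L^2(0,3m)$. Since $|u(z)|\le\min(1,2/|z|)$ for $\Im z\ge0$, we have
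\begin{equation}
|\varphi_q(z)|\le16^m|q|\,\gamma(z)^m,\qquad\Im z\ge0.
\label{phi1}
\end{equation}
Integrating the entire function $\varphi_q(z)\overline{\varphi_q(-\bar z)}$ over the boundary of the first quadrant, we obtain
\begin{equation}
\frac1i\int_0^\infty\varphi_q(x)\overline{\varphi_q(-x)}\,dx=\int_0^\infty|\varphi_q(iy)|^2\,dy\ge c_0^m|q|^2
\label{phi2}
\end{equation}
with an absolute constant $c_0\in(0,1)$. For the last inequality, note that $u(iy)\ge2/5$ on $[1,2]$, and expand $q(iy)$ in the orthonormal Legendre polynomials of this interval, whose coefficients grow at most exponentially with the degree.

Let $b\ge2$, $r_k=b^k$ and $\gamma_k(x)=\gamma(x/r_k)$. For a finite family $\q=(q_k)$ of polynomials of degree less than $m$, we put $|\q|^2=\sum_k|q_k|^2$ and
$$
F_\q(x)=e^{-iTx}\sum_k\frac{\varphi_{q_k}(x/r_k)}{(r_kw(r_k))^{1/2}}.
$$

\begin{lemma}\label{test}
There exist $b\ge2$ and $A>1$ with the following property. If $m\ge2N+4$ and $\q$ involves only indices $k$ with $r_k\ge A^m$, then $F_\q\in\cH$,
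\begin{equation}
\langle YF_\q,F_\q\rangle\ge A^{-m}|\q|^2,
\label{t1}
\end{equation}
and for every Borel set $E\subset\R$,
\begin{equation}
\int_E|F_\q|^2\,d\mu\le A^m\sum_k\kappa(r_k)|q_k|^2\sup_E\gamma_k^2.
\label{t2}
\end{equation}
\end{lemma}

\begin{proof}
The implied constants below do not depend on $m$, $\q$, $b$ or $A$. Write $F=F_\q$, $R=A^m$, and introduce the dual function
$$
g(x)=e^{-iTx}\sum_k\Bigl(\frac{w(r_k)}{r_k}\Bigr)^{1/2}\varphi_{q_k}(-x/r_k).
$$

We begin with the upper estimates. By \eqref{reg}, each of the weights $w$ and $w\kappa$ changes by a factor $O(\gamma_k(x)^{-N})$ between $r_k$ and $x$. Summing over dyadic intervals and using \eqref{up}, we get
$$
\int\gamma_k^{N+2}\,d\mu\lesssim r_kw(r_k)\kappa(r_k),\qquad\int\gamma_k^{N+2}w^{\pm1}\,dx\lesssim r_kw(r_k)^{\pm1}.
$$
Since $\sum_k\gamma_k^2\lesssim1$, estimate \eqref{phi1} and the Cauchy--Schwarz inequality give
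$$
|F|^2\lesssim256^m\sum_k\frac{|q_k|^2\gamma_k^{2m-2}}{r_kw(r_k)},\qquad|g|^2\lesssim256^m\sum_k\frac{w(r_k)|q_k|^2\gamma_k^{2m-2}}{r_k}.
$$
This proves \eqref{t2} for large $A$. Next, $(1+|x|)^{-1}\le(r_k\gamma_k(x))^{-1}$, $\kappa(r_k)\lesssim r_k^N$, and $2m-2\ge(N+2)+(2N+2)$. Therefore,
\begin{equation}
\int\frac{|F|^2\,(d\mu+w\,dx)}{(1+|x|)^{2N+2}}\lesssim\frac{256^m|\q|^2}{R^2},\qquad\int\frac{|g|^2}w\,dx\lesssim256^m|\q|^2.
\label{err}
\end{equation}

The function $F$ is the Fourier transform of a function supported on $[-T,-T+3m/R]$, and this interval lies in $[-T,T)$ for large $A$. Take $f\in C_c^\infty(0,1)$ with $\int f=1$. For small $s>0$ the functions $F(x)\hat f(sx)$ belong to $\cE_T$, and they tend to $F$ in $L^2(\mu)$ as $s\to0$. Thus $F\in\cH$. The function $g$ is the Fourier transform of a function supported on $(-\infty,-T]$, so that
\begin{equation}
\int U\overline g\,dx=0,\qquad U\in\cE_T.
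\label{ort}
\end{equation}

Now expand $\frac1i\int_0^\infty F\overline g\,dx$ as a double sum over $k$ and $l$. By \eqref{phi2}, the diagonal terms are non-negative and add up to at least $c_0^m|\q|^2$. For the other terms we use that
$$
\gamma_k\gamma_l\le b^{-|k-l|},\qquad\int_0^\infty\frac{\gamma_k\gamma_l\,dx}{(r_kr_l)^{1/2}}\le\frac43,\qquad\frac{w(r_l)}{w(r_k)}\lesssim b^{N|k-l|}.
$$
Since $m-1-N/2\ge m/2$, the term with indices $k\ne l$ is $O(256^mb^{-m|k-l|/2}|q_k||q_l|)$. The sum of these terms is $O(256^mb^{-m/2}|\q|^2)$. Hence we can fix $b$, independent of $m$ and $A$, such that
\begin{equation}
\Bigl|\int_0^\infty F\overline g\,dx\Bigr|\ge\frac12c_0^m|\q|^2.
\label{pair}
\end{equation}

Finally, let $\chi(x)=\int_{-\infty}^xh$. This function is of exponential type at most $\sigma$ and is bounded on $\R$. Both $\chi-\mathbf 1_{(0,\infty)}$ and $\chi-\theta$ are $O((1+|x|)^{-N-1})$. For every $U\in\cE_T$ we have $\chi F-U\in\PW_{T+\sigma}$, and \eqref{pair}, \eqref{ort}, \eqref{err} and \eqref{samp} yield
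\begin{align*}
c_0^m|\q|^2&\lesssim\Bigl|\int_\R(\chi F-U)\overline g\,dx\Bigr|+256^mR^{-1}|\q|^2\\
&\lesssim16^m|\q|\,\|\chi F-U\|+256^mR^{-1}|\q|^2\\
&\lesssim16^m|\q|\,\|\theta F-U\|+256^mR^{-1}|\q|^2.
\end{align*}
For large $A$ the last term is absorbed by the left-hand side. Thus $\dist(\theta F,\cH)\gtrsim(c_0/16)^m|\q|$, and \eqref{t1} follows from \eqref{par} after increasing $A$ once more.
\end{proof}

\subsection{Counting the levels. Proof of Theorem~\ref{main}}

\begin{proof}[Proof of part {\rm(b)}]
Fix $m=2N+4$. For large $k$, let $\Phi_k$ be the function $F_\q$ whose only non-zero entry is the constant polynomial $q_k=\kappa(r_k)^{-1/2}$. By \eqref{t2}, the map $(a_k)\mapsto\sum_ka_k\Phi_k$ is bounded from $\ell^2$ to $\cH$. If $Y$ were of trace class, we would have $\sum_k\langle Y\Phi_k,\Phi_k\rangle<\infty$. However, $\langle Y\Phi_k,\Phi_k\rangle\gtrsim1/\kappa(b^k)$ by \eqref{t1}, and $\sum_k1/\kappa(b^k)=\infty$ by \eqref{dini}. By \eqref{alt}, the type is III.
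\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
Suppose that the conclusion fails. By \eqref{dec} and (A), the operator $S$ has pure point spectrum and $\cA(\e)\not\cong\cR_\infty$. Let $\delta_0$, $I_n$ and $c_n$ be given by Lemma~\ref{clu} below. The eigenvectors $F_j$ with $\e_j\in I_n$ form a \emph{cluster} with centre $c_n$, and the corresponding $\Gamma F_j$ form a cluster with centre $-c_n$.

Let $L$ be a large parameter; the implied constants will not depend on it. We call an eigenvector of level $\e$ in a cluster with centre $c$ \emph{exceptional} if $(\e-c)^2>e^{|c|}/L$. By \eqref{sum}, there are $O(L)$ exceptional eigenvectors.

Set
$$
\eta=\frac{1-p}4,\qquad m=\Bigl\lfloor\frac{\eta\log L}{2\log A}\Bigr\rfloor,\qquad\Omega=\{x:e^L\le|x|\le e^{4L}\},
$$
so that $A^{2m}\le L^\eta$. Let $X$ be the space of the functions $F_\q$ which involve only indices with $e^{2L}\le r_k\le e^{3L}$. By \eqref{t1}, the map $\q\mapsto F_\q$ is injective, and hence
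\begin{equation}
\dim X\gtrsim mL\gtrsim L\log L.
\label{dim}
\end{equation}
For these indices, $\kappa(r_k)\lesssim L^p$, and $\gamma_k\le e^{-L}$ outside $\Omega$. Also, $|\q|^2\le A^m\|F_\q\|^2$ by \eqref{t1}. Thus, Lemma~\ref{test} gives
\begin{equation}
\langle YF,F\rangle\gtrsim L^{-p-\eta}\|F\|^2,\qquad\int_{\R\setminus\Omega}|F|^2\,d\mu\le e^{-L}\|F\|^2,\qquad F\in X.
\label{X}
\end{equation}

We call a cluster \emph{low} if its centre satisfies $|c|\le\log L$. There are $O(\log L)$ low clusters. To each of them we apply Lemma~\ref{rep}(b) with
$$
D=L^\eta,\qquad J=\Bigl\lceil\frac{5L}{\log D}\Bigr\rceil,\qquad\delta^2=\min(1,e^{|c|}/L).
$$
Note that $1\le|x-c/\beta|\le D^J$ on $\Omega$. Write $F^c$ for the orthogonal projection of $F$ onto the closed span of the cluster in question. We require that $F$ be orthogonal to $\ker(S-\frac12)$ and to all the exceptional eigenvectors, and that $F^c\in V_c$ for every low cluster. These are
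$$
1+O(L)+O(J\log L)=O(L)
$$
linear conditions. By \eqref{dim}, for large $L$ they are satisfied by some $F\in X$ with $\|F\|=1$.

For every low cluster we have $F^c\in V_c\cap\cH(c,\delta)$. By Lemma~\ref{rep}(b) and \eqref{X},
$$
\|F^c\|^2=\langle F,F^c\rangle\le\|\mathbf 1_\Omega F^c\|+e^{-L/2}\|F^c\|\lesssim\bigl(D^{1/2}\delta+e^{-L/2}\bigr)\|F^c\|.
$$
Hence $\|F^c\|^2\lesssim e^{|c|}L^{\eta-1}$. On the span of a cluster with centre $c$ we have $Y\le e^{1-|c|}$. Therefore, each low cluster contributes $O(L^{\eta-1})$ to $\langle YF,F\rangle$, and all the other clusters together contribute $O(1/L)$. Comparing this with \eqref{X}, we obtain
$$
L^{-p-\eta}\lesssim\langle YF,F\rangle\lesssim L^{\eta-1}\log L.
$$
Since $2\eta<1-p$, this is false for large $L$.
\end{proof}

\section{Exceptional time bands}\label{s4}

\subsection{Type I. Proofs of Theorems~\ref{sharp} and \ref{dense}}

Type I appears when $\mu$ is much heavier on the zeros of a sine type function of type $T$ than away from them.

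\begin{lemma}\label{one}
Let $G(z)=\prod_{j=1}^d\sin\bigl(T(z-a_j)/d\bigr)$, $a_j\in\R$, have simple zeros, and let $\Lambda\not\ni0$ be its zero set. Suppose that $\int(1+x^2)^{-1}d\mu<\infty$ and that, for some $\alpha\in[0,1)$ and some numbers $\kappa_\lambda>0$,
\begin{gather}
\int_{[x,x+1]}G^2\,d\mu\lesssim(1+|x|)^\alpha,\qquad x\in\R,\label{g1}\\
\sum_{\lambda\in\Lambda}\kappa_\lambda|F(\lambda)|^2\lesssim\|F\|^2,\qquad F\in\cE_T,\label{g2}\\
\sum_{\lambda\in\Lambda}\frac{|\lambda|^{\alpha-1}}{\kappa_\lambda}<\infty.\label{g3}
\end{gather}
Then $\cM_T$ is of type {\rm I}.
\end{lemma}

\begin{proof}
The functions $G_\lambda=G/(G'(\lambda)(\cdot-\lambda))$ belong to $\PW_T$. By periodicity, $|G'(\lambda)|\asymp1$ and $|G_\lambda(x)|\lesssim(1+|x-\lambda|)^{-1}$. Take $U\in\cE_T$ with $U(0)=1$. The functions $G_\lambda((1-s)x)U(sx)$ belong to $\cE_T$ and tend to $G_\lambda$ in $L^2(\mu)$ as $s\to0+$, by dominated convergence. Thus $G_\lambda\in\cH$, and $\|G_\lambda\|\lesssim|\lambda|$. For $F\in\cE_T$ we have the Lagrange formula (see \cite{Le})
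\begin{equation}
F=\sum_{\lambda\in\Lambda}F(\lambda)G_\lambda.
\label{lag}
\end{equation}
The series converges in $L^2(\mu)$, because $F(\lambda)$ decays faster than any power.

Let $\lambda>0$. Using \eqref{par} with $F=U=G_\lambda$, and then \eqref{g1}, we get
$$
\langle YG_\lambda,G_\lambda\rangle\lesssim\int_{x<0}\frac{G(x)^2\,d\mu(x)}{(x-\lambda)^2}+\int_{x>0}\frac{e^{-\beta x}\,d\mu(x)}{(1+|x-\lambda|)^2}\lesssim|\lambda|^{\alpha-1}.
$$
For $\lambda<0$ the choice $U=0$ gives the same bound. By \eqref{g3}, the operator from $\ell^2(\Lambda)$ to $\cH$ which sends the basis vectors to $\kappa_\lambda^{-1/2}Y^{1/2}G_\lambda$ is Hilbert--Schmidt. By \eqref{lag} and \eqref{g2}, $Y^{1/2}$ is the composition of this operator with the bounded map $F\mapsto(\kappa_\lambda^{1/2}F(\lambda))$. Hence $\operatorname{tr}Y<\infty$, and we apply \eqref{alt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
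The density of $\mu$ is bounded near $0$, and for $|x|\ge1/2$ it is comparable to $(\cos^2x+\kappa(x)^{-2})^{-1}\ge1/2$. So \eqref{low} holds by the Logvinenko--Sereda theorem. Also, $\mu([x,x+\pi])\lesssim\kappa(x)$, which gives \eqref{up} and the convergence of $\int(1+x^2)^{-1}d\mu$. If the integral in \eqref{dini} diverges, then $\cM_1$ is of type III by Theorem~\ref{main}.

Suppose that it converges. We apply Lemma~\ref{one} with $T=1$, $G(z)=\cos z$, $\alpha=0$ and $\kappa_\lambda=\kappa(\lambda)$. Conditions \eqref{g1} and \eqref{g3} are immediate. The intervals $I_\lambda=[\lambda-1/\kappa_\lambda,\lambda+1/\kappa_\lambda]$ are disjoint, and the density of $\mu$ on $I_\lambda$ is comparable to $\kappa_\lambda^2$. For $x\in I_\lambda$ we have $|F(\lambda)|^2\le2|F(x)|^2+2\kappa_\lambda^{-1}\int_{I_\lambda}|F'|^2$, whence
$$
\kappa_\lambda|F(\lambda)|^2\le\kappa_\lambda^2\int_{I_\lambda}|F|^2\,dx+2\int_{I_\lambda}|F'|^2\,dx.
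$$
Summing over $\lambda$ and using that $\int|F'|^2dx\le\int|F|^2dx\lesssim\|F\|^2$ for $F\in\cE_1$, we obtain \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
As in \cite{BB}, we choose nested sets of integers and let the exponent of the weight jump across each of them.

For $j\ge0$, the odd integers split into $2^j$ symmetric classes $\{n\equiv\pm a\bmod2^{j+2}\}$, and each class is the union of two classes of the next generation. We label the classes of generation $j$ by the dyadic subintervals of $[0,1]$ of length $2^{-j}$, respecting inclusions. For $s=i/2^j\in(0,1)$, let $\Lambda_s$ be the union of the classes whose labels lie in $[0,s]$. The sets $\Lambda_s$ increase with $s$. The set $\Lambda_s$ consists of $2i$ residue classes modulo $2^{j+2}$. So it is the zero set of a function $G$ as in Lemma~\ref{one}, with $d=2i$ and $T=2i\pi/2^{j+2}=\pi s/2$.

Choose numbers $\eta_s>0$ with $\sum_s\eta_s=\eta$, and put
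$$
\mu(\{n\})=|n|^{e(n)},\qquad e(n)=\sum_{s:\,n\in\Lambda_s}\eta_s.
$$
Fix $s$ and let $\alpha=\sum_{s'>s}\eta_{s'}$. We have $e(n)\le\alpha$ for $n\notin\Lambda_s$, and $e(n)\ge\alpha+\eta_s$ for $n\in\Lambda_s$. Thus \eqref{g1}--\eqref{g3} hold with $\kappa_\lambda=|\lambda|^{\alpha+\eta_s}$, and Lemma~\ref{one} applies.
\end{proof}

\subsection{Types $\III_\lambda$. Proof of Theorem~\ref{lam}}

Here we insert, at sparse frequencies, blocks of four points, each of which carries one prescribed level.

\begin{proof}[Proof of Theorem~\ref{lam}]
Let $T=\pi/2$, and let $(\e^0_k)_{k\ge1}$ be a non-decreasing positive sequence, to be specified later. If $d$ is a large even integer, then for every $k$ there is $t_k\in(0,d^{-1/2}]$ such that
\begin{equation}
\cos(\arctan dt_k-\arctan t_k)=\tanh(\e^0_k/2).
\label{tk}
\end{equation}
Choose odd positive integers $N_k$ with $N_{k+1}\ge4^kdN_k$. The points $\pm N_k$, $\pm dN_k$ form the $k$-th block. Writing $\mu_n=\mu(\{n\})$, we set
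$$
\mu_{\pm N_k}=\frac1{N_k},\qquad\mu_{\pm dN_k}=\Bigl(\frac{\pi(d^2-1)t_k}4\Bigr)^2N_k.
$$
At the remaining non-zero integers we set $\mu_n=n^4$ for odd $n$ and $\mu_n=n^{-4}$ for even $n$. If the $N_k$ are large enough, then $n^{-4}\le\mu_n\le n^4$ for all $n\ne0$.

Write $L^2(\mu)=\ell^2_{\rm odd}\oplus\ell^2_{\rm even}$, according to the parity of $n$. By \eqref{lag} with $G(z)=\cos(\pi z/2)$, the values of $F\in\cE_T$ at the even integers are determined by its values at the odd ones. In the orthonormal bases of normalized indicators of points, taken with suitable signs, this map has the matrix
$$
Q(l,n)=\frac2\pi\,\frac{(\mu_l/\mu_n)^{1/2}}{l-n},\qquad l\text{ even},\ n\text{ odd}.
$$
Let $Q_0$ be obtained from $Q$ by keeping only the entries with $l$ and $n$ in the same block. The $k$-th block of $Q_0$, with rows $dN_k,-dN_k$ and columns $N_k,-N_k$, acts by
\begin{equation}
(1,1)\mapsto dt_k\,(1,-1),\qquad(1,-1)\mapsto t_k\,(1,1).
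\label{block}
\end{equation}
In particular, $Q_0$ is bounded.

The entries of $Q-Q_0$ are absolutely summable. Indeed, those with neither index in a block are $O(l^{-2}n^{-2})$. Since $\sum_{n\ne0,M}n^{-2}|n-M|^{-1}\lesssim1/|M|$, those with exactly one index in a block contribute $O(\sum_kN_k^{-1/2})$. Those with indices in two different blocks contribute $O(\sum_{j<k}(N_j/N_k)^{1/2})$. Thus $Q$ is bounded and $Q-Q_0$ is of trace class.

Let us check that $\cH$ is the whole graph of $Q$. It suffices to show that the restrictions of the functions in $\cE_T$ are dense in $\ell^2_{\rm odd}$. Suppose that $\sum_{n\text{ odd}}|a_n|^2/\mu_n<\infty$ and $\sum a_nF(n)=0$ for all $F\in\cE_T$. The $\pi$-antiperiodic distribution $\sum a_ne^{int}$ is then supported on $\pi/2+\pi\Z$, and so $i^na_n$ is a polynomial in $n$. Since $\sum_kN_k|a_{N_k}|^2<\infty$, this polynomial is zero. Being a graph, $\cH$ differs from $L^2(\mu)$, so that $\cM_T\ne\cM_\infty$.

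Let $P_0$ be the projection onto the graph of $Q_0$. The formula for the projection onto a graph, in terms of $Q$ and $(1+Q^*Q)^{-1}$, shows that $P-P_0$ is of trace class. So is the multiplication by $\theta-\mathbf 1_{(0,\infty)}$. Set $S_0=P_0\mathbf 1_{(0,\infty)}P_0$ and $Y_0=S_0-S_0^2$, and extend $Y$ by zero to $L^2(\mu)$. Then $Y-Y_0$ is of trace class.

Let $v_\pm=(1,\pm1)/\sqrt2$, $\omega=\arctan dt_k$ and $\omega'=\arctan t_k$. By \eqref{block}, the graph of the $k$-th block has the orthonormal basis
$$
v_+\cos\omega\oplus v_-\sin\omega,\qquad v_-\cos\omega'\oplus v_+\sin\omega'.
$$
The multiplication by $\sgn$ interchanges $v_+$ and $v_-$. Hence its compression to this graph has the eigenvalues $\pm\cos(\omega-\omega')$. By \eqref{tk}, the operator $Y_0$ has the double eigenvalue $y(\e^0_k)$ there. On the orthogonal complement of all these graphs, $Y_0=0$.

\smallskip
{\bf Case 1.} $0<\lambda<1$. Take $\e_k^0=\e^0=\log(1/\lambda)$ for all $k$, and let $y_0=y(\e^0)$. Then $Y_0(Y_0-y_0)=0$. Hence $Y(Y-y_0)$ is of trace class, and $y_0$ belongs to the essential spectrum of $Y$. Therefore $S$ has pure point spectrum, and its positive levels split into an infinite family with $\sum|y(\e_j)-y_0|<\infty$ and a family with $\sum y(\e_j)<\infty$. Away from $\e=0$, the quantity $e^{-\e}$ is a Lipschitz function of $y(\e)$. By (C) and (D), the first family gives a factor of type $\III_\lambda$. By (A), the second one gives a factor of type I. Now \eqref{dec} shows that $\cM_T$ is of type $\III_\lambda$.

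\smallskip
{\bf Case 2.} $\lambda=0$. Let $(\e^0_k)$ consist of the numbers $n!$, $n\ge1$, repeated $\lceil e^{n!}\rceil$ times. By (A) and (D), the factor $\cA(\e^0)$ is of type III and its invariant $\mathrm T$ contains $2\pi\mathbb Q$. This invariant is discrete for the types $\III_\lambda$, $0<\lambda\le1$, and so $\cA(\e^0)$ is of type $\III_0$.

The operators $Y_0$ and $Y$ are compact, and are not of trace class. By the Lidskii--Mirsky inequality, their eigenvalue sequences, arranged in decreasing order, differ by a summable sequence. Enumerate the positive levels $\e_k$ of $S$ in increasing order. By Lemma~\ref{rep}(a), the eigenvalue of $Y$ with number $2k$ is $y(\e_k)$. Hence $\sum_k|y(\e_k)-y(\e_k^0)|<\infty$, and $\cA(\e)\cong\cA(\e^0)$ by (C). By \eqref{dec}, $\cM_T$ is of type $\III_0$.
\end{proof}

\section{Clustering of the levels}\label{s5}

It remains to prove the lemma used for Theorem~\ref{main}(a). Its proof relies on a reflection coupling of the kind introduced by Mineka \cite{Mi}.

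\begin{lemma}\label{clu}
Suppose that $\cA(\e)\not\cong\cR_\infty$. Then there exist $\delta_0\in(0,1]$ and points $c_n$ in the closures of the intervals $I_n=(n\delta_0,(n+1)\delta_0]$, $n\ge0$, such that
\begin{equation}
\sum_{n\ge0}e^{-c_n}\sum_{j:\,\e_j\in I_n}(\e_j-c_n)^2<\infty.
\label{sum}
\end{equation}
\end{lemma}

\begin{proof}
First, $\inf_j\e_j>0$. Otherwise, given $t$, $\delta$ and $j_0$, we take $j>j_0$ with $\e_j\le\delta$ and set $l=\lceil t/\e_j\rceil$. The shift of $\{0,\dots,l-1\}$ onto $\{l,\dots,2l-1\}$ satisfies the conditions of (B) with $c(t)=1-e^{-t}$, contrary to our assumption.

Next, we claim that there is $\delta_0\in(0,1]$ such that
\begin{equation}
\sum_ke^{-\e_{i_k}}(\e_{i_k}-\e_{j_k})^2<\infty
\label{pairs}
\end{equation}
for every family of disjoint pairs $(i_k,j_k)$ with $|\e_{i_k}-\e_{j_k}|\le\delta_0$. Suppose not, and fix $t$, $\delta$ and $j_0$. Then there is a family with $|\e_{i_k}-\e_{j_k}|\le\delta$ for which the series diverges. We may assume that all its indices exceed $j_0$.

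On the copy of $\Z_+^2$ associated with the $k$-th pair, consider the involution which interchanges $(1,0)$ and $(0,1)$ and fixes the other points. Let $e^{X_k}$ be the factor by which it multiplies the probability of a point. The random variables $X_k$ are independent, $|X_k|\le\delta$, and the involution changes the sign of $X_k$. Since $\mathbb P(0,0)\gtrsim1$ and $\mathbb P(1,0)\gtrsim e^{-\e_{i_k}}$, we have
$$
\operatorname{Var}X_k\gtrsim e^{-\e_{i_k}}(\e_{i_k}-\e_{j_k})^2.
$$
By the central limit theorem, there is $M$ such that $\mathbb P(|X_1+\dots+X_M|\ge t)\ge1/2$.

Let $\nu$ be the first index with $|X_1+\dots+X_\nu|\ge t$. Split the event $\{\nu\le M\}$ into the set $K$ where this sum is negative and the set $K'$ where it is positive. Applying the involutions to the pairs $1,\dots,\nu$ leaves $\nu$ unchanged and gives a bijection $K\to K'$. It multiplies the probability of each point by $e^{X_1+\dots+X_\nu}\in[e^{-t-\delta},e^{-t}]$. In particular, $\mathbb P(K)\ge\mathbb P(K')$, and so $\mathbb P(K)\ge1/4$. By (B), $\cA(\e)\cong\cR_\infty$. This contradiction proves the claim.

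Now fix $n$. If $I_n$ contains finitely many levels, counted with multiplicity, let $c_n$ be their median (any point of $I_n$ if there are none). We pair the smallest level with the largest, the second smallest with the second largest, and so on. If $I_n$ contains infinitely many levels, we choose a point $c_n$ and an infinite set $J_n$ of their indices with $\sum_{j\in J_n}(\e_j-c_n)^2\le1$. We then pair each of the remaining indices with its own element of $J_n$. In both cases,
$$
\sum_{j:\,\e_j\in I_n}(\e_j-c_n)^2\le3+2\sum(\e_i-\e_j)^2,
$$
where the last sum runs over the pairs just formed. Multiplying by $e^{-c_n}$, summing over $n$, and applying \eqref{pairs} to the family of all these pairs, we obtain \eqref{sum}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar1} H.~Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J.\ Math.\ Phys.\ {\bf 4} (1963) 1343--1362.

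\bibitem{Ar2} H.~Araki, Type of von Neumann algebra associated with free field, Progr.\ Theoret.\ Phys.\ {\bf 32} (1964) 956--965.

\bibitem{AW} H.~Araki, E.~J.~Woods, A classification of factors, Publ.\ Res.\ Inst.\ Math.\ Sci.\ Ser.~A {\bf 4} (1968) 51--130.

\bibitem{BB} Yu.~Belov, A.~Borichev, On the chain structure in the de Branges spaces, arXiv preprint, 2021.

\bibitem{dB} L.~de Branges, Hilbert spaces of entire functions, Prentice-Hall, 1968.

\bibitem{Co} A.~Connes, Une classification des facteurs de type III, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 6} (1973) 133--252.

\bibitem{De} J.~Derezi\'nski, Introduction to representations of the canonical commutation and anticommutation relations, Large Coulomb systems, Lecture Notes in Phys.\ 695, Springer, 2006.

\bibitem{FG} F.~Figliolini, D.~Guido, On the type of second quantization factors, J.\ Operator Theory {\bf 31} (1994) 229--252.

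\bibitem{Fr} K.~Fredenhagen, On the modular structure of local algebras of observables, Comm.\ Math.\ Phys.\ {\bf 97} (1985) 79--89.

\bibitem{FLMO} K.~Furuya, N.~Lashkari, M.~Moosa, S.~Ouseph, Information loss, mixing and emergent type III$_1$ factors, arXiv:2305.16028.

\bibitem{GL} E.~Gesteau, H.~Liu, Toward stringy horizons, arXiv:2408.12642.

\bibitem{GS} E.~Gesteau, L.~Santilli, Explicit large $N$ von Neumann algebras from matrix models, arXiv:2402.10262.

\bibitem{IS} M.~Izumi, R.~Srinivasan, Generalized CCR flows, arXiv:0705.3280.

\bibitem{LLMO} N.~Lashkari, K.~L.~Leung, M.~Moosa, S.~Ouseph, Modular intersections, time interval algebras and emergent AdS$_2$, arXiv:2412.19882.

\bibitem{LL1} S.~Leutheusser, H.~Liu, Emergent times in holographic duality, arXiv:2112.12156.

\bibitem{LL2} S.~Leutheusser, H.~Liu, Subregion-subalgebra duality: emergence of space and time in holography, arXiv:2212.13266.

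\bibitem{Le} B.~Ya.~Levin, Lectures on entire functions, Transl.\ Math.\ Monogr.\ 150, Amer.\ Math.\ Soc., 1996.

\bibitem{Mi} J.~Mineka, A criterion for tail events for sums of independent random variables, Z.\ Wahrsch.\ Verw.\ Gebiete {\bf 25} (1973) 163--170.

\bibitem{Ne} D.~J.~Newman, Rational approximation to $|x|$, Michigan Math.\ J.\ {\bf 11} (1964) 11--14.

\bibitem{Tr} W.~F.~Trench, Some spectral properties of Hermitian Toeplitz matrices, SIAM J.\ Matrix Anal.\ Appl.\ {\bf 15} (1994) 938--942.

\end{thebibliography}
\end{document}
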